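# Determining the geometry of plasmonic nanoparticle assemblies from dark-field spectra via analytic continuation

Claude

*Autonomous unpublished manuscript*

**Abstract:**
We prove that an unpolarized dark-field spectrum determines the particle number, the radius and all interparticle distances of any cluster of identical metal spheres on a substrate. It therefore fixes every dimer and trimer, and almost every larger cluster, up to congruence. For clusters of at most $n$ particles, $4n-3$ randomly chosen wavelengths suffice. A diffraction-limited hyperspectral image also determines orientation, individual radii and heights. The results hold for the full Maxwell equations, with all multipoles and all orders of multiple scattering. They require the metal to have a broadened interband edge, around which we continue the spectrum analytically to separate frequency from permittivity. As a consequence, below a positive noise threshold, a predictor trained on $M$ structure–spectrum pairs miscounts with probability $O(1/M)$. The work is theoretical and reports no experiments or simulations.

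**Introduction**

The scattering spectrum of a plasmonic assembly responds to displacements far below the diffraction limit. Plasmon rulers use this sensitivity to measure the gap of a dimer[1] or the deformation of a designed three-dimensional structure.[2] For a self-assembled cluster, even the number of particles is unknown, and it is not evident that one spectrum holds enough information to recover the structure.

Machine learning has given a partial answer. Yaman et al.[3] trained a dual variational autoencoder (dual-VAE) on paired electron micrographs and dark-field spectra of gold clusters. It counted monomers, dimers, trimers and tetramers with accuracies of 0.96, 0.86, 0.58 and 0.11, and left distances and orientations for future work. Sun et al.[4] later recovered the orientation and aspect ratio of single nanorods from polarized spectra. Neither study decides whether the remaining errors come from the learning method or from different structures sharing a spectrum.

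Existing theory does not decide this either. Extinction spectra give a measure of short-range order in particle ensembles.[5] In two-dimensional electrostatics, plasmon resonances determine the separation of two disks[6] and certain families of nearly circular shapes, although the resonance positions alone can fail to determine a shape.[7] Uniqueness theorems for intensity-only scattering use spatially resolved data, either for scalar waves in smooth media[8] or with coherent superpositions of incident waves and a reference ball.[9] A dark-field spectrum is summed over directions and polarizations, and gives only one real number per wavelength.

Here we show that this number is enough, for clusters of any size. To our knowledge, this is the first such result for the Maxwell equations. The new step shows that the spectrum of a strongly resonant cluster determines the spectrum that the same geometry would have in the weak-scattering limit. We combine it with known ideas: analyticity in the permittivity,[10] Debye's pair-distance formula,[11] reconstruction of points from unlabeled distances,[12] and Sontag's dimension count for finitely many experiments,[13] which has also been used in machine learning[14] and obstacle scattering.[15]

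**Result and Discussion**

Our model system is a cluster of $N\ge1$ spheres with radii $a_j$ and centers $x_j=(\rho_j,z_j)$, where $\rho_j\in\mathbb R^2$. The closed balls are disjoint and lie in the air-filled half-space $z>0$, and their union is $D$. The substrate $z<0$ has a constant permittivity $\varepsilon_s\ge1$. We assume that the lateral positions $\rho_j$ are distinct, which is automatic for spheres resting on the substrate. A cluster is *flat* if all radii equal one unknown value $a$ and all heights equal $a+\delta$, where $\delta>0$ is a known ligand thickness. We write $d_{jl}=|\rho_j-\rho_l|$.

At wavenumber $k>0$ the metal has the known permittivity

$$\varepsilon(k)=\varepsilon_D(k)+\int_0^\infty\frac{p(t)\,dt}{t^2-(k+i\gamma)^2},\qquad \gamma>0. \tag{1}$$

The Drude–Lorentz part $\varepsilon_D$ is any rational function that is finite, with $\operatorname{Im}\varepsilon_D\ge0$, for $k>0$. The interband density $p\ge0$ is bounded and piecewise rational, with finitely many pieces. It has at least one *edge*, meaning a point $t_0>0$ where two different rational functions meet. The shift $k\to k+i\gamma$ is the broadening used by Adachi.[16] For example, Eq. (1) covers a piecewise-linear interpolation of tabulated interband absorption, with any broadening however small. The function $\varepsilon$ is real-analytic, and $\operatorname{Im}\varepsilon>0$.

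Let $G_k$ be the integral operator on $L^2(D;\mathbb C^3)$ whose kernel is $k^2$ times the dyadic Green function of the two half-spaces.[17] For particles of permittivity $\eta$, the Maxwell equations give the induced polarization as $T\Phi$, where $\Phi$ is the field without the particles and

$$T(k,\eta)=(\eta-1)\,[1-(\eta-1)G_k]^{-1}.$$

We label directions by their lateral components and put $w(u)=\sqrt{1-|u|^2}$. The condenser fills the annulus $U=\{s_1\le|u|\le s_2\}$ and the objective collects the disk $V=\{|v|\le s_0\}$, with $0<s_0<s_1<s_2<1$. The apertures in ref 4, for instance, are 0.6, 0.8 and 0.95. The illuminating fields and, by reciprocity, the detection fields are

$$\Phi_u(y)=\sum_{\sigma=\pm}e^\sigma(u)\,e^{ik(u,\sigma w(u))\cdot y},\qquad \Psi_v(y)=\sum_{\tau=\pm}f^\tau(v)\,e^{-ik(v,\tau w(v))\cdot y}.$$

The $3\times2$ matrices $e^\sigma$ and $2\times3$ matrices $f^\tau$ contain the two polarizations, the Fresnel factors and the aperture weights. We use only that they are real, continuous, independent of $k$ and covariant under rotations about the optical axis, and that $e=e^++e^-$ and $f=f^++f^-$ have rank two. This covers both transmitted and reflected illumination. Since $2+2>3$, the product $fe$ is never zero.

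After known factors are divided out, the scattering amplitude, the hyperspectral image at position $\xi\in\mathbb R^2$, and the spectrum are

$$A(v,u)=\int_D\Psi_v\,T\Phi_u\,dy,\qquad H(k,\xi)=\int_U\Big\|\frac{k}{2\pi}\int_VA(v,u)e^{ikv\cdot\xi}dv\Big\|^2du,$$

$$S(k)=\int_{\mathbb R^2} H\,d\xi=\int_U\!\int_V\|A\|^2\,dv\,du.$$

Here $\eta=\varepsilon(k)$ and $\|\cdot\|$ is the Frobenius norm.

**Theorem 1 (spectra).**

*(i) If two flat clusters have the same $S$ on an interval, they have the same $N$, the same $a$ and the same distances $d_{jl}$, counted with multiplicity. They are congruent if $N\le3$. For each $N\ge4$, they are congruent unless their lateral coordinates are zeros of a fixed nonzero polynomial.*

*(ii) Fix $n\ge2$ and any interval. For almost every choice of $4n-3$ wavenumbers in it, equality of $S$ at those wavenumbers gives the same conclusions, simultaneously for all flat clusters of at most $n$ particles. If one of the two clusters is fixed before the wavenumbers are drawn, $2n-1$ suffice. With fewer than $2n-2$, almost no $n$-particle cluster is determined.*

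**Theorem 2 (images).** *Two clusters, not necessarily flat, that have the same $H$ on a nonempty open set of points $(k,\xi)$ are identical. For clusters of at most $n$ particles, almost every choice of $8n+1$ such points suffices.*

For example, 17 wavelengths serve for all flat clusters up to pentamers. Theorem 2 has no exceptional arrangements, and it recovers the orientation without a polarizer.

The proofs use three properties of the forward problem, which we establish in the Methods section.

**Lemma 1.**

*(a) For $k>0$ and $\operatorname{Im}\eta>0$, $T$ exists, is holomorphic in $\eta$, and has norm at most $|\eta-1|^2/\operatorname{Im}\eta$.*

*(b) $G_k$ extends holomorphically to $\operatorname{Re}k>0$, and there $1-(\eta-1)G_k$ is Fredholm unless $\eta\in\{0,-1\}$.*

*(c) $S$ and $H$ are jointly real-analytic in $k>0$, $\xi$, the centers and the radii.*

The inverse problem would be much easier in the Born limit, where $T$ is replaced by the identity. We denote the resulting quantities by $A_0$, $S_0$ and $H_0$. This limit is a poor approximation for gold, and the measurement only follows the curve $\eta=\varepsilon(k)$, along which frequency and permittivity change together. The interband edge lets us leave that curve without making any approximation.

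**Proposition 2.** *If two clusters have the same $S$ for all $k>0$, they have the same $S_0$ for all real $k$. The same holds for $H$ and $H_0$ at each $\xi$.*

*Proof.* We first locate a branch point of $\varepsilon$. Let $p=p_-$ on $(t_0-\theta,t_0)$ and $p=p_+$ on $(t_0,t_0+\theta)$, where $t_0$ is an edge and $0<\theta<t_0$. Put $\lambda=k+i\gamma$ and $\Omega=\{|\operatorname{Re}k-t_0|<\theta\}$. On these two intervals, subtract $p_\pm(\lambda)/[2\lambda(t-\lambda)]$ from the integrand of Eq. (1). The remainder integrates to a meromorphic function on $\Omega$, and the subtracted terms integrate to logarithms. Hence

$$\varepsilon(k)=R(k)+C(k)\log(k_b-k),\qquad k_b=t_0-i\gamma,\qquad C(k)=g(k+i\gamma),$$

where $R$ is meromorphic on $\Omega$ and $g(\lambda)=[p_-(\lambda)-p_+(\lambda)]/(2\lambda)$ is a nonzero real rational function. If $\operatorname{Re}C$ vanished identically on the real axis, then $g(\lambda+2i\gamma)=-g(\lambda)$. This is impossible, because a periodic rational function is constant. So $\operatorname{Re}C(k)\ne0$ for all but finitely many real $k$.

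For a holomorphic function $F$, write $F^\sharp$ for the function obtained by conjugating both its arguments and its value. Either intensity is a bilinear integral of an amplitude against its conjugate. In the second factor, replace $\overline{A(k,\eta)}$ by $A^\sharp(k,\eta')$ with an independent variable $\eta'$, and treat the imaging kernel in the same way. Let $\Delta(k,\eta,\eta')$ be the difference of the resulting expressions for the two clusters. By hypothesis, $\Delta(k,\varepsilon(k),\varepsilon^\sharp(k))=0$ for real $k$ in $\Omega$.

Remove from $\Omega$ the points $k_b,\bar k_b$ and the poles of $R,C,R^\sharp,C^\sharp$, and pass to the universal cover. There $\varepsilon$ and $\varepsilon^\sharp$ are holomorphic and nonconstant. Removing the discrete set where either equals $0$ or $-1$ leaves a connected Riemann surface. A holomorphic Fredholm family on such a surface that is invertible at one point has a meromorphic inverse.[18] By Lemma 1, $\Delta(k,\varepsilon,\varepsilon^\sharp)$ is therefore meromorphic on this surface. It vanishes on an interval, so it vanishes on every sheet.

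Now fix a real $k\in\Omega$ that is not one of the removed poles and has $\operatorname{Re}C(k)\ne0$. Choose the sign in $c=\pm2\pi iC(k)$ so that $\operatorname{Im}c>0$, and put $\eta_\ell=\varepsilon(k)+\ell c$. A loop around $k_b$ changes $\varepsilon$ by $\pm c$ and leaves $\varepsilon^\sharp$ unchanged. A loop around $\bar k_b$ changes $\varepsilon^\sharp$ by $\pm\bar c$ and leaves $\varepsilon$ unchanged. All $\eta_\ell$ with $\ell\ge0$ lie in the upper half-plane, where $T$ has no poles. Thus

$$\Delta(k,\eta_\ell,\bar\eta_{\ell'})=0\qquad\text{for all integers }\ell,\ell'\ge0.$$

Let $0<b<\operatorname{Im}\varepsilon(k)$. By Lemma 1(a), the function $\Delta(k,\eta,\bar\eta_{\ell'})/(\eta+i)^2$ is bounded and holomorphic on $\operatorname{Im}\eta>b$. Unless it is identically zero, its zeros satisfy the Blaschke condition[19]

$$\sum_\ell\frac{\operatorname{Im}\eta_\ell-b}{1+|\eta_\ell-ib|^2}<\infty.$$

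The terms are comparable to $1/\ell$, so the sum diverges and the function vanishes identically. The same argument in $\eta'$ gives $\Delta(k,\eta,\eta')=0$ whenever $\operatorname{Im}\eta>0>\operatorname{Im}\eta'$.

Divide by $(\eta-1)(\eta'-1)$ and let $\eta,\eta'\to1$. Since $T/(\eta-1)$ tends to the identity in norm, the Born intensities agree at $k$. They are entire in $k$ and agree on an interval, so they agree everywhere. ∎

We next read the geometry from the Born intensities. Let $\widehat H_0(k,\zeta)=\int H_0\,e^{-i\zeta\cdot\xi}d\xi$.

**Lemma 3.** *For each $\zeta\in\mathbb R^2$,*

$$\lim_{k\to\infty}k^4\widehat H_0(k,\zeta)=\sum_je^{-i\zeta\cdot\rho_j}\,\widehat\mu_j(|\zeta|). \tag{2}$$

*Here $\mu_j$ is a positive, compactly supported, rotation-invariant measure on $\mathbb R^2$, with mass $c_0a_j^2$ and second moment $a_j^2(c_1z_j^2+c_2a_j^2)$. The constants depend only on the microscope and substrate, and $c_0,c_1>0$.*

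*Proof.* Put $q_{\sigma\tau}=(v-u,\ \tau w(v)-\sigma w(u))$, so that $|q_{\sigma\tau}|\ge s_1-s_0>0$. A ball of radius $a$ has Fourier transform $4\pi(\sin aQ-aQ\cos aQ)/Q^3$ at wavevector of length $Q$. Hence, uniformly on $V\times U$,

$$k^2A_0=-2\pi\sum_\alpha a_jW_{\sigma\tau}\,e^{-ik\phi_\alpha}+O(1/k),$$

where $\alpha=(j,\sigma,\tau,\iota)$, $\iota=\pm1$, and

$$W_{\sigma\tau}=\frac{f^\tau e^\sigma}{|q_{\sigma\tau}|^2},\qquad \phi_\alpha=q_{\sigma\tau}\cdot x_j+\iota a_j|q_{\sigma\tau}|.$$

We claim that $\phi_\alpha-\phi_{\alpha'}$ is nonconstant when $\alpha\ne\alpha'$. For different particles, its odd part under $(u,v)\to(-u,-v)$ is $(v-u)\cdot(\rho_j-\rho_{j'})$, which is not identically zero. For the same particle, use

$$|q_{\sigma\tau}|^2=2-2u\cdot v-2\sigma\tau\,w(u)w(v)$$

and differentiate in $u\cdot v$ at fixed $|u|,|v|$. Constancy requires $\iota/|q_{\sigma\tau}|=\iota'/|q_{\sigma'\tau'}|$, so $\iota=\iota'$ and $\sigma\tau=\sigma'\tau'$. The only remaining case is $(\sigma',\tau')=(-\sigma,-\tau)$. The difference is then $2z_j[\tau w(v)-\sigma w(u)]$, which is nonconstant. This proves the claim.

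Extending $A_0$ by zero outside $V$, Plancherel's theorem gives

$$\widehat H_0=\iint\operatorname{tr}\,[A_0(v+\zeta/k,u)\,A_0(v,u)^*]\,dv\,du.$$

By dominated convergence, the $(\alpha,\alpha')$ term of $k^4\widehat H_0$ differs by $o(1)$ from

$$4\pi^2a_ja_{j'}\iint\operatorname{tr}(W_{\sigma\tau}W_{\sigma'\tau'}^*)\,e^{-i\zeta\cdot\nabla_v\phi_\alpha}\,e^{-ik(\phi_\alpha-\phi_{\alpha'})}\,dv\,du.$$

A nonconstant analytic phase has nonzero gradient almost everywhere, so it maps integrable densities to integrable densities on the line. The terms with $\alpha\ne\alpha'$ therefore tend to zero by the Riemann–Lebesgue lemma.

The diagonal terms give Eq. (2). The measure $\mu_j$ is the sum over $\sigma,\tau,\iota$ of the images of $4\pi^2a_j^2\|W_{\sigma\tau}\|^2\,dv\,du$ under the map

$$\nabla_v\phi_\alpha-\rho_j=-\tau z_j\,\frac{v}{w(v)}+\iota a_j\nabla_v|q_{\sigma\tau}|.$$

Rotation invariance follows from covariance. In the second moment, the term in $a_jz_j$ cancels between $\iota=1$ and $\iota=-1$. Finally, $fe\ne0$ gives $c_0,c_1>0$. ∎

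*Proof of Theorem 1(i).* By Lemma 1(c) and Proposition 2, the two clusters have the same $S_0$. Direct evaluation at $k=0$, and Lemma 3 at $\zeta=0$, give

$$S_0(0)=\Big(\frac{4\pi}{3}Na^3\Big)^2\iint\|fe\|^2\,dv\,du,\qquad \lim_{k\to\infty}k^4S_0(k)=c_0Na^2.$$

These determine $Na^3$ and $Na^2$, and hence $a$ and $N$.

Let $B(k,u,v)$ be $\|A_0\|^2$ for one such sphere on the optical axis. It is now known, is entire in $k$, and is invariant under joint rotations of $u$ and $v$. Averaging over these rotations gives the Debye-type formula

$$S_0(k)=\sum_{j,l}\iint B(k,u,v)\,J_0(k|v-u|d_{jl})\,dv\,du.$$

Put $P_r=\sum_{j,l}d_{jl}^{2r}$, with $P_0=N^2$. The coefficient of $k^{2r}$ in $S_0$ is a known linear combination of $P_0,\dots,P_r$. In it, $P_r$ is multiplied by

$$\frac{(-1)^r}{4^r\,r!^2}\iint B(0,u,v)\,|v-u|^{2r}\,dv\,du\ne0.$$

By induction all $P_r$ are determined. Newton's identities then give the distances with their multiplicities.

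For $N\le3$, the distances fix the cluster up to congruence. For $N\ge4$, Boutin and Kemper[12] proved that there is a nonzero polynomial in the coordinates of $N$ planar points with the following property: a configuration at which it does not vanish is congruent, after relabeling, to every configuration with the same unlabeled distances. ∎

*Proof of Theorem 2, first statement.* By Lemma 1(c) and Proposition 2, the clusters have the same $H_0$. Subtracting their limits in Eq. (2) gives $\sum_\rho e^{-i\zeta\cdot\rho}h_\rho(|\zeta|)=0$. The sum runs over the lateral positions of both clusters, and $h_\rho$ is the difference of the transforms $\widehat\mu$ attached to $\rho$, with zero for an absent particle.

Fix $t>0$, write $\zeta=t(\cos\vartheta,\sin\vartheta)$, and continue to $\vartheta=\vartheta_0+iy$. The exponentials have moduli $\exp[t\sinh y\;\rho\cdot(-\sin\vartheta_0,\cos\vartheta_0)]$. For all but finitely many $\vartheta_0\in[0,2\pi)$, these have distinct growth rates as $y\to\infty$. Every $h_\rho(t)$ is therefore zero, and the measures attached to each $\rho$ agree. Their masses give the lateral positions and radii, and their second moments give the heights. ∎

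To pass to finitely many measurements, we use the following form of Sontag's argument.[13,14] A proof is included in the Methods section.

**Lemma 4.** *Let $F$ be real-analytic on $P\times J$, where $P\subset\mathbb R^r$ is open and $J\subset\mathbb R^d$ is open and connected. Let $m>r$. For almost every $(y_1,\dots,y_m)\in J^m$, every $x\in P$ with $F(x,y_1)=\dots=F(x,y_m)=0$ satisfies $F(x,\cdot)\equiv0$.*

*Proof of the finite-sample statements.* The spectrum is invariant under lateral translations and rotations. We may therefore put $\rho_1$ at the origin and $\rho_2$ on the positive first axis. Flat $N$-particle clusters then form an open subset of $\mathbb R^{2N-2}$ for $N\ge2$, and of $\mathbb R$ for $N=1$.

For each pair of particle numbers up to $n$, apply Lemma 4 to the difference of the two spectra. There are at most $4n-4$ parameters, or $2n-2$ if one cluster is fixed. For images there are at most $8n$. Equal samples thus imply equal spectra or images, and the statements already proved apply.

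Finally, an analytic map from an open subset of $\mathbb R^{2n-2}$ to $\mathbb R^m$ has locally constant rank outside a null set. If $m<2n-2$, its level sets there have positive dimension. Each congruence class has only finitely many representatives in our coordinates, so these level sets contain noncongruent clusters. ∎

We now return to the learning task of ref 3. Fix a class $K$ of flat clusters with $N\le n$, radius in a closed interval of positive numbers, gaps at least some positive constant, and distances at most another constant.

**Algorithm 1: Prediction from paired data**

Inputs: A spectral band, $M$ clusters of known geometry, and a test cluster.

1. Draw $m=4n-3$ wavenumbers independently and uniformly from the band.
2. Measure $\mathbf s=(S(k_1),\dots,S(k_m))$ for every cluster.
3. Find the training cluster whose measured vector is nearest to that of the test cluster.
4. Return its particle number, radius and sorted distances.

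**Theorem 3 (learning).** *For almost every draw of the wavenumbers, there are constants $\kappa,\beta,C_1,C_2>0$ with the following property. Let the training and test clusters be independent samples from any one distribution on $K$, and let every measured vector have error at most $\nu$. If $0<h\le1$ and $h+4\nu<\kappa$, then with probability at least*

$$1-\frac{C_1}{M\,h^{2n-2}},$$

*Algorithm 1 returns the exact particle number, and returns the radius and sorted distances with error at most $C_2(h+4\nu)^\beta$.*

*Proof.* In the coordinates above, $K$ is a finite union of compact semialgebraic sets, and $\mathbf s$ is analytic near each. By Theorem 1, the images of different particle numbers are disjoint. Let $\kappa>0$ be a lower bound on the distances between these images.

For fixed $N$, let $\Lambda$ list the radius and sorted distances. Theorem 1 shows that $\mathbf s(X)=\mathbf s(Y)$ implies $\Lambda(X)=\Lambda(Y)$. The Łojasiewicz inequality[20] states that if two continuous subanalytic functions on a compact subanalytic set satisfy $F_1^{-1}(0)\subset F_2^{-1}(0)$, then $|F_2|\le C|F_1|^\beta$ for some $C,\beta>0$. Hence

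$$|\Lambda(X)-\Lambda(Y)|\le C_2\,|\mathbf s(X)-\mathbf s(Y)|^\beta.$$

The rest is the standard covering argument for nearest neighbors.[21] Since $\mathbf s$ is Lipschitz, $\mathbf s(K)$ can be partitioned into at most $C_1h^{-(2n-2)}$ cells of diameter at most $h$. A cell of probability $\pi_0$ contains the test cluster and no training cluster with probability $\pi_0(1-\pi_0)^M\le1/M$. Outside the union of these events, some training cluster has a measured vector within $h+2\nu$ of the test vector. The true vector of the selected neighbor is then within $h+4\nu<\kappa$ of the true test vector. Both conclusions follow. ∎

Thus, when $4\nu<\kappa$, the counting accuracy tends to one at rate $O(1/M)$ for every cluster size that occurs. Small variations of radius or height within a cluster can be included in $\nu$, because $S$ is locally Lipschitz in them.

These results also bound the size of a shared latent space. The vector $\mathbf s$ is a common encoding of structure and spectrum in $4n-3$ dimensions. It determines both $(N,\Lambda)$ and the entire spectrum, and both decoders are continuous on $\mathbf s(K)$ by compactness. Conversely, by invariance of domain, a continuous encoding that retains the geometry of $n$-particle clusters needs at least $2n-2$ dimensions, or $2n-3$ if the radius is known. A two-dimensional latent space, as displayed in ref 3, therefore cannot retain the shapes of all trimers, although it might still count them.

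Overall, within this model no two flat clusters with different particle numbers or distances share a spectrum. The drop in accuracy for trimers and tetramers is therefore not forced by an exact ambiguity of the measurement. A version of the result also holds without Eq. (1). Applying Lemma 4 with $(k,\eta)$ as the sample variable, and then letting $\eta\to1$, gives the finite-sample conclusions of Theorem 1 for almost every table of $4n-3$ wavenumbers and absorbing permittivities.

We note the limits of these results. We have not estimated $\kappa$, $\beta$, $C_1$ or $C_2$, and the admissible noise may be very small for large clusters. The model assumes calibrated intensities and omits facets, nonlocal response and the dispersive indium tin oxide film used in ref 3. We therefore claim a guarantee for the model, and not a higher measured accuracy on that dataset. It also remains open whether $S$ alone separates the exceptional noncongruent clusters that have identical distances, which Theorem 2 separates by their images.

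**Methods**

*Proof of Lemma 1(a).* A current in a passive background radiates nonnegative power, so $(G_k-G_k^*)/2i\ge0$. The imaginary part of the operator $(\eta-1)^{-1}-G_k$ is therefore at most $-\operatorname{Im}\eta/|\eta-1|^2$. This operator and its adjoint are both bounded below by $\operatorname{Im}\eta/|\eta-1|^2$. It is thus invertible, and its inverse $T$ satisfies the stated bound and is holomorphic in $\eta$.

*Proof of Lemma 1(b).* The free-space part of $G_k$ is $k^2+\nabla\nabla\cdot$ applied to convolution with $e^{ik|x|}/(4\pi|x|)$. It is entire in $k$. It differs from its static value $-\Gamma$ by a kernel of order $|x-y|^{-1}$, which defines a compact operator. The blocks of $\Gamma$ between different balls have smooth kernels.

On one ball, $\Gamma$ equals $0$ on divergence-free fields with zero normal trace and $1$ on gradients of $H_0^1$ functions. It equals $\ell/(2\ell+1)$ on gradients of solid harmonics of degree $\ell\ge1$. These subspaces span $L^2$, so the essential spectrum is $\{0,\tfrac12,1\}$ (see also ref 22). Hence $1+(\eta-1)\Gamma$ is Fredholm unless $\eta\in\{0,-1\}$.

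In the Sommerfeld representation,[17] the reflected kernel is $k^3$ times a finite sum of angular factors multiplied by integrals

$$\int_0^\infty \chi(s)\,J_\ell(ks\varrho)\,e^{ikw(s)Z}\,ds,\qquad \ell\le2.$$

Here $\varrho$ is the lateral distance between the two points and $Z>0$ is the sum of their heights. The function $\chi$ is locally integrable and independent of $k$. For $|s|$ at least some $s_*$, it is holomorphic with polynomial growth, and $w(s)=is+O(1/s)$.

For $k=|k|e^{i\varphi}$ with $|\varphi|<\pi/2$, integrate along $[0,s_*]$, then along the arc to $s_*e^{-i\varphi}$, then along the ray $\arg s=-\varphi$. On the ray, $ks$ is real, so the Bessel factor is bounded and the exponential is $O(e^{-|ks|Z})$. The same contour gives uniform convergence for nearby $k$, and nearby contours agree by Cauchy's theorem. This continues the kernel holomorphically to $\operatorname{Re}k>0$, uniformly on $D\times D$. The reflected operator is compact, and (b) follows.

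*Proof of Lemma 1(c).* Map each ball affinely onto the unit ball. The free-space self-block is entire in $ka_j$. The other free-space blocks have analytic kernels because the closed balls are disjoint. The reflected blocks have analytic kernels because $Z>0$ makes the angular-spectrum integral converge under small complex perturbations of all variables. Inversion preserves analyticity by (a), and so does integration over the compact apertures.

*Proof of Lemma 4.* Suppose that $F(x,\cdot)\not\equiv0$ but $F(x,y_i)=0$ for all $i$. Each of these zeros has finite order. For each $i$, there is therefore a partial derivative $F_i$ of $F$ in $y$, possibly of order zero, with $F_i(x,y_i)=0$ and $\nabla_yF_i(x,y_i)\ne0$.

For each of the countably many choices of derivatives, these conditions define a submanifold of $P\times J^m$ of codimension $m$, because the $m$ gradients involve separate variables $y_i$. Its dimension is $r+md-m<md$, so its projection to $J^m$ has measure zero. The union of these projections contains every exceptional choice of samples. ∎

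**Data Availability**

No data or code were generated for this work.
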